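\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ta}{\theta}
\newcommand{\sg}{\sigma}
\newcommand{\KL}{D_{\mathrm{KL}}}

\title[Sharp Likelihood--Moment Comparison in GMMs]{Sharp Dimension-Free Comparison of Likelihood and Moment Matching in Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the log likelihood of a Gaussian mixture model with a weighted least squares objective in the moment tensors of its centers. The comparison is multiplicative, holds in every dimension and at every signal-to-noise ratio (SNR) $s$, and does not assume that any moments agree. At low SNR, the term of order $k$ has relative error $O(ks)$. As a consequence, we determine the worst-case remainder in the likelihood expansion of Katsevich and Bandeira. If the moments below order $m$ agree, then for $s\le1$ and $d\ge2$ it equals $\min(1,ms)(s/2)^m/m!$ up to absolute constants. The previous bound grew like $(m+1)!$ and depended on the dimension. We also show that with optimal moment weights the relative error is $O(s)$ uniformly over all orders, and that Gaussian noise contracts the divergence between moment-matched distributions by a Poisson tail probability.
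\end{abstract}

\section{Introduction}
When the noise in a Gaussian mixture model (GMM) is large compared with the spread of its centers, one observation says little about the component that produced it. This is the situation in multi-reference alignment and cryo-electron microscopy. The distribution $\rho_*$ of the centers can still be estimated from many observations. One may maximize the likelihood, or one may minimize a least squares objective
\begin{equation}\label{ls}
\sum_k\lambda_k\|T_k(\rho)-T_k(\rho_*)\|^2
\end{equation}
in the moment tensors $T_k$ of a candidate distribution $\rho$.

Katsevich and Bandeira \cite[Theorem 2.1]{KB} connected the two approaches. Let $\sg^2$ be the noise variance and $\delta$ the largest distance between a center of $\rho$ and a center of $\rho_*$. They proved that if the moments of order less than $m$ agree, then the negative population log likelihood is a constant, plus $\|T_m(\rho)-T_m(\rho_*)\|^2/(2\,m!\,\sg^{2m})$, plus a remainder satisfying
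\begin{equation}\label{KBbound}
|\epsilon_m|\le (m+1)!\,(C_d\,\delta/\sg)^{2m+2}\,(1\vee\delta/\sg)^{2m+2}.
\end{equation}
This statement has three limitations. The lower moments must agree exactly. The error bound does not vanish at $\rho=\rho_*$, so it eventually dominates the main term. Finally, the bound depends on the dimension $d$ and grows factorially in $m$, while the main term decays factorially.

Related expansions, with bounds on derivatives, were obtained for orbit recovery in \cite{FSWW,FLSWX}. The leading term for a fixed pair of distributions was also identified in \cite{CN}. More recently, Balanov, Bendory and Edidin proved that moment estimators are asymptotically efficient at low signal-to-noise ratio (SNR) \cite{BBE1}, and treated non-Gaussian noise \cite{BBE2}. In these works the constants depend on the model and on the order.

Dimension-free estimates are known up to multiplicative losses. For orbit recovery, Bandeira, Niles-Weed and Rigollet \cite{BNR} bound the Kullback--Leibler (KL) divergence below by a series of the form \eqref{ls}, losing a factor $3^{-k}$ in the $k$th weight. Doss, Wu, Yang and Zhou \cite{DWYZ} compare the divergence with moment differences for finite mixtures, with constants that grow at least exponentially in the number of components. Lee and Ma \cite{LM}, answering a question of \cite{JPW}, compare the KL, $\chi^2$ and Hellinger divergences of compactly supported mixtures in all dimensions. Their comparison does not involve moments.

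In this paper we remove all three limitations. Write $s$ for the SNR. We show that the excess negative log likelihood is the objective \eqref{ls} with $\lambda_k=1/(2\,k!\,\sg^{2k})$, up to a relative error $O(ks)$ in the $k$th term. For large $k$ the loss is only $e^{-2\sqrt{ks}}$, and the constant $2$ is best possible. We deduce that \eqref{KBbound} can be replaced, for every $\sg$, by
\[
|\epsilon_m|\le \frac{C}{m!}\,(\delta/\sg)^{2m+2}
\]
with an absolute constant $C$. For $s\le1$ we go further and determine the worst-case remainder up to absolute constants, simultaneously in $m$, $s$ and $d\ge2$. The same is done for $s\ge0.7m$. In the intermediate range $1<s<0.7m$ our upper and lower bounds on the remainder do not match; see Section~\ref{sec:open}.

Several ingredients are borrowed. Combining the Hermite expansion with Jensen's inequality to bound a $\chi^2$ divergence goes back to \cite{CL,WY}, and our upper bound for equal means is a short step from that argument. Polynomial test functions were used for lower bounds in \cite{BNR}. The representation of KL as an integral of $\chi^2$ divergences is known; see \cite{NS}. The expansion of powers in Chebyshev polynomials through a random walk is that of Carne \cite{Carne}. The martingale in Section~\ref{sec:contraction} is the unnormalized form of Eldan's stochastic localization \cite{Eldan}.

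\subsection*{Paper Organization}
Section~\ref{sec:main} describes the model and states the results. Section~\ref{sec:contraction} proves a contraction inequality, which we need at high SNR. Section~\ref{sec:examples} gives the examples showing that the results are sharp, and discusses what remains open. Section~\ref{sec:proofs} proves the main estimates, with one Gaussian computation deferred to the appendix.

\subsection*{Notation}
We write $T_k=\int\ta^{\otimes k}d\rho$, $T_k^*=\int\ta^{\otimes k}d\rho_*$ and $\Delta_k=T_k-T_k^*$. Tensors carry the Frobenius norm. The standard Gaussian measure on $\R^d$ is $\gamma$, and $\|\cdot\|_p$ is the norm of $L^p(\gamma)$. We let $(a)_j=a(a+1)\cdots(a+j-1)$. The random variable $G_k$ has density $u^ke^{-u}/k!$ on $(0,\infty)$, so that $\E G_k^j=(k+1)_j$. The letter $C$ denotes an absolute constant, which may change from line to line.

\section{Model Description and Main Theorems}\label{sec:main}
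Let $\rho$ and $\rho_*$ be compactly supported probability measures on $\R^d$. Let $q_\rho$ be the density of $Y=\ta+\sg Z$, where $\ta\sim\rho$ and $Z\sim\gamma$ are independent. The population log likelihood is $L(\rho;\rho_*)=\int q_{\rho_*}\log q_\rho$, and we study its deficit
\[
D=L(\rho_*;\rho_*)-L(\rho;\rho_*)=\KL(q_{\rho_*}\|q_\rho).
\]
As in \cite{KB}, we translate both measures so that $T_1^*=0$. Let $R$ be the largest norm of a point in either support, and define the SNR by
\[
s=R^2/\sg^2 .
\]
The mean of a measure lies in the convex hull of its support. Hence $R\le\delta$ if $T_1=T_1^*$, and $R\le2\delta$ in general. The moment matching objective and its terms are
\[
M=\sum_{k\ge1}a_k,\qquad a_k=\frac{\|T_k-T_k^*\|^2}{2\,k!\,\sg^{2k}} .
\]
Since $\|\Delta_k\|\le2R^k$, we have $a_k\le 2s^k/k!$.

\subsection{Main results}
The first theorem makes no assumption on the moments or on the SNR.

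\begin{thm}\label{thm:main}
Let $\psi(x)=\min(4x,2\sqrt x)$. For all $d$, $\sg$, $\rho$ and $\rho_*$,
\begin{equation}\label{eq:main}
e^{-Cs}\sum_{k\ge1}e^{-\psi(ks)}a_k\;\le\; D\;\le\; e^{Cs}\sum_{k\ge1}a_k .
\end{equation}
If $T_1=T_1^*$, the factor $e^{Cs}$ on the right can be replaced by $e^{s/2}$.
\end{thm}

For every $s>0$, both the factor $e^{s/2}$ and the constant $2$ in $2\sqrt x$ are optimal (Proposition~\ref{prop:sharp}). The second theorem is the sharp form of \eqref{KBbound}.

\begin{thm}\label{thm:rem}
Let $m\ge1$, and suppose that $T_k=T_k^*$ for $k<m$. Define $\epsilon_m$ and $\beta_m$ by
\[
-L(\rho;\rho_*)=-L(\rho_*;\rho_*)+\frac{\|T_m-T_m^*\|^2}{2\,m!\,\sg^{2m}}+\epsilon_m,
\qquad \beta_m=\frac{(s/2)^m}{m!}.
\]
\begin{enumerate}
\item[(a)] For every $s$, we have $|\epsilon_m|\le Cs^{m+1}/m!$.
\item[(b)] If $s\le1$ or $s\ge0.7m$, then
\begin{equation}\label{eq:rem}
|\epsilon_m|\le C\min(1,ms)\,\beta_m .
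\end{equation}
For every $s$, we have $\epsilon_m\ge-C\min(1,ms)\beta_m$, and also $\epsilon_m\le4(e^{3s/2}-1)\beta_m$ if $m\ge2$.
\item[(c)] For every $m\ge1$, $s>0$ and $d\ge2$, there is a pair $\rho,\rho_*$ as above with $|\epsilon_m|\ge\frac1{384}\min(1,ms)\,\beta_m$.
\end{enumerate}
\end{thm}

Since $\epsilon_m=0$ at $\rho=\rho_*$, a different additive constant in the expansion could improve (c) by at most a factor of two.

\medskip\noindent\textbf{Discussion.}
For $s\le1$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:rel}
|D-M|\le Cs\sum_{k\ge1}k\,a_k .
\end{equation}
Thus a small mismatch in the lower moments contributes its own squared norm, and the error it causes is a small multiple of that contribution. The following consequence involves only the size of $M$.

\begin{cor}
If $s\le1$ and $M\ge s^K$ for an integer $K\ge1$, then $|D/M-1|\le CKs$.
\end{cor}
\begin{proof}
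We have $\sum_kka_k\le KM+2\sum_{k>K}s^k/(k-1)!\le KM+2es^{K+1}\le(K+2e)M$. Now apply \eqref{eq:rel}.
\end{proof}

It is natural to ask whether $D/M\to1$ as $s\to0$ with no lower bound on $M$. This is false: by Proposition~\ref{prop:sharp}, the infimum of $D/M$ is zero for every $s>0$. It becomes true if the moments are weighted by their inverse covariance, as in the generalized method of moments. With moments of $Y$ up to order $n$, that objective is
\[
\sup_{\deg P\le n}\frac{\big(\int P\,(q_\rho-q_{\rho_*})\big)^2}{\operatorname{Var}_{q_{\rho_*}}P}.
\]
Polynomials are dense in $L^2(q_{\rho_*})$, so this increases to $\chi^2(q_\rho\|q_{\rho_*})$ as $n\to\infty$.

\begin{thm}\label{thm:chi}
If $s\le1$, then $\big|D-\frac12\chi^2(q_\rho\|q_{\rho_*})\big|\le Cs\,D$.
\end{thm}

The results of \cite{LM} compare these two divergences up to a constant factor at low SNR. Theorem~\ref{thm:chi} identifies the constant and the rate. The rate is optimal, since two point masses give $D=s/2$ and $\chi^2=e^s-1$.

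The theorems rest on two lemmas. To state the first, put
\[
\rho_t=(1-t)\rho_*+t\rho,\qquad \chi_t=\int\frac{(q_\rho-q_{\rho_*})^2}{q_{\rho_t}},\qquad 0\le t\le1 .
\]
For $u,v>0$ we have $\int_0^1\frac{t(v-u)^2}{u+t(v-u)}\,dt=v-u+u\log(u/v)$. Therefore
\begin{equation}\label{eq:int}
D=\int_0^1t\,\chi_t\,dt .
\end{equation}

\begin{lemma}\label{lem:key}
For every $t\in[0,1]$, the bounds of Theorem~\ref{thm:main} hold with $\chi_t/2$ in place of $D$.
\end{lemma}

Theorem~\ref{thm:main} follows at once from this lemma and \eqref{eq:int}. The second lemma is the source of the factor $2^{-m}$ in $\beta_m$.

\begin{lemma}\label{lem:cheb}
If $T_k=T_k^*$ for $k<m$, then $a_{m+j}\le4\beta_m\,s^j/j!$ for all $j\ge0$. In particular, $a_m\le4\beta_m$, $M-a_m\le4(e^s-1)\beta_m$ and $M\le4e^s\beta_m$.
\end{lemma}

All these quantities are unchanged when the centers and $\sg$ are scaled together. From now on we take $\sg=1$, so that $R=\sqrt s$. For a signed measure $\pi$ we write
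\[
\ell_\pi(x)=\int e^{\ta\cdot x-\|\ta\|^2/2}\,\pi(d\ta).
\]
For a probability measure, this is the density of $q_\pi$ with respect to $\gamma$.

\section{Gaussian Noise As a Contraction}\label{sec:contraction}
The upper bound in Theorem~\ref{thm:main} loses an exponential factor at high SNR. In this section we prove a bound that does not. Let
\[
p_m(s)=\PP(\mathrm{Poisson}(s)\ge m)\le s^m/m! .
\]

\begin{thm}\label{thm:poisson}
If $T_k=T_k^*$ for $k<m$, then $D\le p_m(s)\,\KL(\rho_*\|\rho)$. If $m\ge2$, then also
\begin{equation}\label{eq:poisson}
D\le\big(2+\tfrac52s\big)\,p_m(s).
\end{equation}
\end{thm}

Contraction inequalities for Gaussian noise without moment constraints are studied in \cite{PW,KO}. The point here is the dependence on $m$.

\subsection{Projection onto Polynomials}
\begin{prop}\label{prop:proj}
Let $\pi$ be a probability measure on the ball of radius $\sqrt s$. Let $h$ be a bounded function, orthogonal in $L^2(\pi)$ to all polynomials of degree less than $m$. Then
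\[
\int\frac{\ell_{h\pi}^2}{\ell_\pi}\,d\gamma\le p_m(s)\int h^2\,d\pi .
\]
\end{prop}
\begin{proof}
Let $B$ be a standard Brownian motion in $\R^d$, and set
\[
\pi_\tau(d\ta)=e^{\ta\cdot B_\tau-\tau\|\ta\|^2/2}\,\pi(d\ta),\qquad 0\le\tau\le1 .
\]
For bounded $\phi$, the integral $\pi_\tau(\phi)$ is a square integrable martingale, and $d\pi_\tau(\phi)=\sum_i\pi_\tau(\ta_i\phi)\,dB^i_\tau$. Let $\Pi_k$ be the orthogonal projection in $L^2(\pi_\tau)$ onto polynomials of degree at most $k$. Define
\[
N_k(\tau)=\pi_\tau\big((\Pi_kh)^2\big),\qquad n_k(\tau)=\E N_k(\tau).
\]
Then $n_k(0)=0$ for $k<m$, and $n_m(\tau)\le\E\pi_\tau(h^2)=\pi(h^2)$. The quantity to be bounded is $n_0(1)$.

Fix $k$, and let $\mathbf e$ be a column vector whose entries form a basis of the polynomials of degree at most $k$ in $L^2(\pi)$. The measures $\pi_\tau$ and $\pi$ are equivalent, so $A=\pi_\tau(\mathbf e\mathbf e^T)$ is positive definite. With $b=\pi_\tau(h\mathbf e)$, we have $N_k=b^TA^{-1}b$. The coefficients of $dB^i$ in $dA$ and $db$ are $A_i=\pi_\tau(\ta_i\mathbf e\mathbf e^T)$ and $b_i=\pi_\tau(\ta_ih\mathbf e)$. Put $\xi=A^{-1}b$ and $r=h-\Pi_kh$. The first two derivatives of $b^TA^{-1}b$ in the direction $(A_i,b_i)$ are
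\begin{align*}
2\xi^Tb_i-\xi^TA_i\xi&=\pi_\tau\big(\ta_i(h^2-r^2)\big),\\
2(b_i-A_i\xi)^TA^{-1}(b_i-A_i\xi)&=2\pi_\tau\big((\Pi_k(\ta_ir))^2\big).
\end{align*}
The first is at most $2\sqrt s\,\sup|h|^2\,\pi_\tau(1)$ in absolute value, so the stochastic integral in It\^o's formula has mean zero. Hence $n_k$ is absolutely continuous, and
\[
n_k'=\E\sum_i\pi_\tau\big((\Pi_k(\ta_ir))^2\big).
\]
Multiplication by $\ta_i$ raises the degree by at most one, so $\Pi_k(\ta_ir)=\Pi_k(\ta_i\Pi_{k+1}r)$. Using $\|\ta\|^2\le s$, we obtain
\[
n_k'\le s\,\E\pi_\tau\big((\Pi_{k+1}r)^2\big)=s\,(n_{k+1}-n_k).
\]
For $k<m$, it follows that $n_k(\tau)\le\int_0^\tau se^{-s(\tau-u)}n_{k+1}(u)\,du$. Iterating $m$ times bounds $n_0(1)$ by $\pi(h^2)$ times the probability that $m$ independent exponential variables of rate $s$ have sum at most $1$. This probability is $p_m(s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}
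For $0<t<1$, apply Proposition~\ref{prop:proj} to $\pi=\rho_t$ and the bounded function $h_t=d(\rho-\rho_*)/d\rho_t$. This gives $\chi_t\le p_m(s)\int h_t^2\,d\rho_t$. The computation behind \eqref{eq:int} also shows that $\KL(\rho_*\|\rho)=\int_0^1t\int h_t^2\,d\rho_t\,dt$, which proves the first claim.

For the second, note that
\[
\int h_t^2\,d\rho_t\le\int\frac{d\rho}{d\rho_t}\,d\rho+\int\frac{d\rho_*}{d\rho_t}\,d\rho_*\le\frac1t+\frac1{1-t}=\frac1{t(1-t)} .
\]
For $m\ge2$, Lemmas~\ref{lem:key} and~\ref{lem:cheb} also give $\chi_t\le8e^{3s/2}\beta_m$. Split \eqref{eq:int} at $t=1-e^{-5s/2}$, using the first bound below this point and the second above it. Then
\[
D\le\tfrac52s\,p_m(s)+8e^{-s}\beta_m .
\]
Finally, $8e^{-s}\beta_m=2^{3-m}e^{-s}s^m/m!\le2p_m(s)$. \qed

\section{Extremal Examples and Implications}\label{sec:examples}
\subsection{Mixtures on a Circle}\label{sec:circle}
We prove Theorem~\ref{thm:rem}(c). It suffices to take $d=2$, since further coordinates carry only noise. Let $\rho_*$ be uniform on the circle of radius $\sqrt s$, parameterized by the angle $\alpha$. Let $d\rho=(1+\eta\cos m\alpha)\,d\rho_*$, where $\eta^2=1/8$. The moments below order $m$ agree. The coefficient of $\cos m\alpha$ in $\cos^m\alpha$ is $2^{1-m}$, which gives $\|\Delta_m\|^2=\eta^2s^m2^{-m-1}$. Thus $a_m=\eta^2\beta_m/4=\beta_m/32$.

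Write $x$ in polar coordinates $(r,\phi)$, and put $v=sr^2/4$. In terms of the modified Bessel functions $I_j=I_j(2\sqrt v)$,
\[
\ell_{\rho_*}=e^{-s/2}I_0,\qquad \ell_\rho=\ell_{\rho_*}(1+u),\qquad u=\eta\,(I_m/I_0)\cos m\phi .
\]
Rotation by $\pi/m$ changes the sign of $u$. Hence
\[
D=-\frac12\int\ell_{\rho_*}\log(1-u^2)\,d\gamma
\le\frac{\eta^2}4e^{-s/2}\int\frac{I_m^2/I_0}{1-\eta^2(I_m/I_0)^2}\,d\gamma .
\]
Now write
\[
I_m=\frac{v^{m/2}}{m!}\Phi_m(v),\qquad \Phi_m(v)=\sum_{j\ge0}\frac{v^j}{j!\,(m+1)_j},\qquad y=\frac v{1+v}.
\]
For $j\ge1$ we have $(m+1)_j\ge2\,j!$. Therefore $\Phi_m\le(1+\Phi_0)/2$, and since $\Phi_0\ge1+v$, we get $\Phi_m/\Phi_0\le1-y/2$. Also $I_m\le I_0$ and $I_m/I_0\le v^{m/2}$, so $(I_m/I_0)^2\le\min(1,v)\le2y$. It follows that
\[
\frac{\Phi_m/\Phi_0}{1-\eta^2(I_m/I_0)^2}\le\frac{1-y/2}{1-y/4}\le1-\frac y4 .
\]
Under $\gamma$, the variable $v$ has the law of $sG_0/2$. Absorbing the factor $v^m$ into the density gives
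\[
D\le a_m\,\E\big[e^{-s/2}\Phi_m(v)\,(1-y/4)\big],\qquad\text{where now } v=sG_m/2 .
\]
Summing the series shows that $\E\Phi_m(v)=e^{s/2}$. The function $\Phi_m$ increases in $v$ and $1-y/4$ decreases, so their covariance is nonpositive. Hence $D\le a_m(1-\E y/4)$. By Jensen's inequality and $\E[1/G_m]=1/m$,
\[
\E y\ge\frac1{1+\E[1/v]}=\frac{ms}{ms+2}\ge\frac13\min(1,ms).
\]
We conclude that $\epsilon_m\le-\frac1{12}\min(1,ms)\,a_m=-\frac1{384}\min(1,ms)\,\beta_m$. \qed

\subsection{Mixtures on an Interval}
\begin{prop}\label{prop:sharp}
Fix $s>0$, and consider all pairs on $\R$ with SNR $s$ and $T_1=T_1^*$.
\begin{enumerate}
\item[(a)] The supremum of $D/M$ is $e^{s/2}$.
\item[(b)] If $0\le\kappa<2$, the infimum of $D/\sum_ke^{-\kappa\sqrt{ks}}a_k$ is zero.
\end{enumerate}
\end{prop}
\begin{proof}
For $0<\eta<1$, let $\rho_*$ put mass $(1-\eta)/2$ at each of $\pm R$, and spread mass $\eta$ uniformly on $[-R,R]$. Let $\nu$ be a signed measure with bounded density on $[-R,R]$, annihilating $1$ and $\ta$. Then $\rho=\rho_*+\varepsilon\nu$ is admissible for small $\varepsilon$. Put $F=\ell_\nu$, and let $F_k$ be its Hermite component of degree $k$. By \eqref{eq:int} and \eqref{eq:chaos} below,
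\[
\lim_{\varepsilon\to0}\frac{2D}{\varepsilon^2}=\int\frac{F^2}{\ell_{\rho_*}}\,d\gamma,\qquad \frac{2a_k}{\varepsilon^2}=\|F_k\|_2^2 .
\]
These functions $F$ are dense in $H=\{1,x\}^\perp\subset L^2(\gamma)$. Indeed, suppose $g\in H$ is orthogonal to all of them. Then the entire function $\ta\mapsto\int g(x)e^{\ta x-\ta^2/2}\,d\gamma$ is affine on $[-R,R]$, which forces $g=0$. Moreover, $1/\ell_{\rho_*}\le e^{s/2}$ by Jensen's inequality. So any inequality between $D$ and a sum of the $a_k$ with bounded weights extends to the corresponding quadratic forms on all of $H$.

For (a), choose $F\in H$ supported in an arbitrarily small neighborhood of $0$. This shows that the supremum is at least $1/\ell_{\rho_*}(0)$, which tends to $e^{s/2}$ as $\eta\to0$. Theorem~\ref{thm:main} gives the reverse inequality.

For (b), fix $\eta=1/2$ and take $F=e^{bx-b^2/2}-1-bx$ with $b$ large. Since $\ell_{\rho_*}(x)\ge\frac14e^{Rx-s/2}$, there is a constant $A$ depending only on $s$ such that
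\[
\int\frac{F^2}{\ell_{\rho_*}}\,d\gamma\le A\big(e^{b^2-2Rb}+1+b^2\big).
\]
On the other hand, $\|F_k\|_2^2=b^{2k}/k!$ for $k\ge2$. Jensen's inequality for the Poisson distribution of mean $b^2$ gives
\[
\sum_ke^{-\kappa\sqrt{ks}}\|F_k\|_2^2\ge e^{b^2-\kappa Rb}-1-b^2 .
\]
The ratio of the two expressions tends to zero as $b\to\infty$.
\end{proof}

\subsection{Parametric Models}
Suppose the centers have the form $\ta=A\vartheta$, where $A$ is a bounded random matrix with known law and $\vartheta$ is the parameter. This covers finite mixtures with known weights, orbit recovery, and the projected model of cryo-EM. Let $\dot T_k$ be the derivative at $\vartheta_*$, in a direction $v$, of the $k$th moment about the true mean. Let $\mathcal I(v)$ be the Fisher information in that direction.

Apply Theorem~\ref{thm:main} at $\vartheta_*+\varepsilon v$, divide by $\varepsilon^2/2$, and let $\varepsilon\to0$. The factorial weights justify dominated convergence, and we obtain, for general $\sg$,
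\[
e^{-Cs}\sum_ke^{-\psi(ks)}\frac{\|\dot T_k\|^2}{k!\,\sg^{2k}}\le\mathcal I(v)\le e^{Cs}\sum_k\frac{\|\dot T_k\|^2}{k!\,\sg^{2k}} .
\]
This is a nonasymptotic counterpart of the layered description of the Fisher information in \cite{FLSWX,BBE1}. It needs no genericity or identifiability assumption.

\subsection{Towards the full range of SNR}\label{sec:open}
We expect \eqref{eq:rem} to hold for all $s$ with an absolute constant, but we have not proved this. By Theorem~\ref{thm:rem}, the only missing statement is $D\le C\beta_m$ for $1<s<0.7m$. In that range we have
\[
D\le\min\big\{4e^{3s/2}\beta_m,\ (2+\tfrac52s)\,p_m(s)\big\}.
\]
The first bound is of the optimal order when $s$ is bounded, and it has the optimal exponential rate in $m$ when $s=o(m)$. Proposition~\ref{prop:sharp}(a) shows that the gap cannot be closed by improving the comparison of $D$ with $M$ alone.

\section{Log Likelihood Comparison}\label{sec:proofs}
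In this section we prove Lemmas~\ref{lem:key} and~\ref{lem:cheb}, and then Theorems~\ref{thm:rem} and~\ref{thm:chi}. Put
\[
f=\ell_\rho-\ell_{\rho_*},\qquad \ell_t=\ell_{\rho_t},\qquad\text{so that}\qquad \chi_t=\int f^2/\ell_t\,d\gamma .
\]

\subsection{Hermite Expansion}
For $g\in L^2(\gamma)$, let $g_k$ be its projection onto the span of the Hermite polynomials of total degree $k$. We use the following standard facts; see \cite{Janson}.
\begin{itemize}
\item The degree $k$ components of $e^{\ta\cdot x-\|\ta\|^2/2}$ and $e^{\ta'\cdot x-\|\ta'\|^2/2}$ have inner product $(\ta\cdot\ta')^k/k!$.
\item For a unit vector $e$, multiplication by $e\cdot x$ equals $\partial_e+\partial_e^*$. The operator $\partial_e$ maps degree $k$ to degree $k-1$ with norm at most $\sqrt k$. Its adjoint maps degree $k$ to degree $k+1$ with norm at most $\sqrt{k+1}$.
\item (Hypercontractivity.) For $p\ge2$, we have $\|g_k\|_p\le(p-1)^{k/2}\|g_k\|_2$.
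\end{itemize}
The first fact gives
\begin{equation}\label{eq:chaos}
f_0=0,\qquad f_1=\Delta_1\cdot x,\qquad \|f_k\|_2^2=\frac{\|\Delta_k\|^2}{k!}=2a_k\le\frac{4s^k}{k!}.
\end{equation}
The mean of $\rho_t$ is $c=t\Delta_1$, and $\|c\|\le\|f_1\|_2\le\sqrt s$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\ell_t(x)\ge e^{c\cdot x-s/2}.
\end{equation}

The linear term $c\cdot x$ is of order $\sqrt s$, but it contributes only at order $s$. To see this, let $g$ satisfy $\|g_k\|_2\le\|f_k\|_2$ for all $k\ge0$. Then
\[
\int g^2\,(c\cdot x)\,d\gamma=2\sum_{k\ge2}\int g_{k-1}\,\partial_cg_k\,d\gamma,
\]
and $\sum_{k\ge2}k\|g_k\|_2^2\le4s(e^s-1)\le4s^2e^s$. By Cauchy--Schwarz,
\begin{equation}\label{eq:mean}
\Big|\int g^2\,(c\cdot x)\,d\gamma\Big|\le4se^{s/2}\,\|f_1\|_2\,\|g\|_2 .
\end{equation}

\subsection{Upper Bound in Lemma~\ref{lem:key}}
By \eqref{eq:jensen}, $\chi_t\le e^{s/2}\int f^2e^{-c\cdot x}\,d\gamma$. If $T_1=T_1^*$, then $c=0$, and the right side is $2e^{s/2}M$.

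In general, use $e^{-u}\le1-u+\frac12u^2e^{|u|}$ and \eqref{eq:mean} with $g=f$ to get
\[
\int f^2e^{-c\cdot x}\,d\gamma\le(1+4se^{s/2})\|f\|_2^2+\tfrac12\|f\|_4^2\,\big\|(c\cdot x)^2e^{|c\cdot x|}\big\|_2 .
\]
The last norm is a one-dimensional Gaussian integral, and it is at most $Ce^{Cs}\|c\|^2\le Ce^{Cs}\|f\|_2^2$. Hypercontractivity and Cauchy--Schwarz give
\[
\|f\|_4^2\le\Big(2\sum_{k\ge1}\frac{(3s)^{k/2}}{\sqrt{k!}}\Big)^2\le4(e^{6s}-1)\le24se^{6s}.
\]
Hence $\chi_t\le e^{s/2}(1+Cse^{Cs})\|f\|_2^2$. After enlarging $C$, this is at most $2e^{Cs}M$.

\subsection{Lower Bound in Lemma~\ref{lem:key}}
Let $w_k=e^{\psi(ks)+8s}$ and $K(x)=\int(2\cosh(\ta\cdot x)-1)\,\rho_t(d\ta)$. Lemma~\ref{lem:weights} in the appendix shows that every polynomial $g$ with $g_0=0$ satisfies
\begin{equation}\label{eq:K}
\int g^2K\,d\gamma\le\sum_{k\ge1}w_k\|g_k\|_2^2 .
\end{equation}
Since $e^u\le2\cosh u-1+u$ and $e^u\le2(2\cosh u-1)$, we have both
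\[
\ell_t\le K+c\cdot x\qquad\text{and}\qquad \ell_t\le2K .
\]
Fix $n\ge1$, and set
\[
g=\sum_{k=1}^n\frac{f_k}{w_k},\qquad X=\sum_{k=1}^n\frac{\|f_k\|_2^2}{w_k}=\int fg\,d\gamma .
\]
The right side of \eqref{eq:K} is then $X$. If $s\ge1$, the second bound on $\ell_t$ gives $\int g^2\ell_t\,d\gamma\le2X$. If $s\le1$, then $\|f_1\|_2^2\le w_1X\le CX$ and $\|g\|_2^2\le X$. The first bound on $\ell_t$ and \eqref{eq:mean} then give $\int g^2\ell_t\,d\gamma\le(1+Cs)X$. In either case, Cauchy--Schwarz yields
\[
X^2\le\chi_t\int g^2\ell_t\,d\gamma\le e^{Cs}\chi_tX .
\]
Letting $n\to\infty$ completes the proof of Lemma~\ref{lem:key}. \qed

\subsection{Moment Differences}
We prove Lemma~\ref{lem:cheb}. Let $\mu=\rho-\rho_*$ and $u=\ta\cdot\ta'/s\in[-1,1]$. Then
\[
\|\Delta_k\|^2=s^k\iint u^k\,\mu(d\ta)\,\mu(d\ta').
\]
Let $S_k$ be a sum of $k$ independent uniform signs, and let $\mathsf C_j$ be the Chebyshev polynomial defined by $\mathsf C_j(\cos\alpha)=\cos j\alpha$. Since $\cos^k\alpha=\E\cos(S_k\alpha)$, we have $u^k=\E\,\mathsf C_{|S_k|}(u)$.

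For $j<m$, the integral of $\mathsf C_j(u)$ against $\mu\otimes\mu$ vanishes, because the moments agree. For $j\ge m$ it is at most $4$, because $|\mathsf C_j|\le1$ on $[-1,1]$. The event $|S_k|\ge m$ requires at least $m$ equal signs. Therefore
\[
\|\Delta_k\|^2\le4s^k\,\PP(|S_k|\ge m)\le8s^k\binom km2^{-m}.
\]
Dividing by $2\,k!$ and setting $k=m+j$ proves the lemma. \qed

\subsection{Remainder Bounds}
We prove parts (a) and (b) of Theorem~\ref{thm:rem}. Recall that $\epsilon_m=D-a_m$ and $a_m\le4\beta_m$. Theorem~\ref{thm:main} gives $D\ge e^{-Cs-4ms}a_m$. Hence, for every $s$,
\[
\epsilon_m\ge-C\min(1,ms)\,\beta_m .
\]
In the other direction, Theorem~\ref{thm:main} and Lemma~\ref{lem:cheb} give
\[
\epsilon_m\le(e^{Cs}-1)a_m+e^{Cs}(M-a_m)\le4\big(e^{(C+1)s}-1\big)\beta_m ,
\]
and we may take $C=1/2$ here if $m\ge2$. For $s\le1$ the right side is at most a constant times $s\beta_m$. This proves \eqref{eq:rem} for $s\le1$. It also proves (a) for $s\le1$, since $m2^{-m}\le1$.

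Now let $s>1$. It remains to bound $D$, as $\epsilon_m\le D$. Joint convexity of the KL divergence gives
\[
D\le\tfrac12\iint\|\ta-\ta_*\|^2\,\rho(d\ta)\,\rho_*(d\ta_*)\le2s .
\]
This proves (a) for $m=1$, and \eqref{eq:poisson} proves it for $m\ge2$.

If $s\ge m$, then $\beta_m\ge\frac s2(m/2)^{m-1}/m!\ge s/C$ by Stirling's formula. So $D\le C\beta_m$. If $0.7m\le s<m$, then $m\ge2$, and comparison with a geometric series gives $p_m(s)\le(m+1)e^{-s}s^m/m!$. By \eqref{eq:poisson},
\[
D\le\big(2+\tfrac52m\big)(m+1)\,(2e^{-0.7})^m\,\beta_m\le C\beta_m ,
\]
because $2e^{-0.7}<1$. Together with Section~\ref{sec:circle}, this proves Theorem~\ref{thm:rem}. \qed

\subsection{Optimal Weights}
We prove Theorem~\ref{thm:chi}, so $s\le1$. We have $\chi_0=\chi^2(q_\rho\|q_{\rho_*})$ and
\[
\chi_0-\chi_t=t\int f^3\omega\,d\gamma,\qquad \omega=\frac1{\ell_0\ell_t}.
\]
By \eqref{eq:int}, it suffices to show that $|\int f^3\omega\,d\gamma|\le CsD$.

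From \eqref{eq:jensen} we get $\|\omega\|_4\le C$. Hypercontractivity gives $\|\ell_t-1\|_8\le C\sqrt s$ for every $t$. Hence
\[
\|\omega-1\|_2\le\|\omega\|_4\,\|1-\ell_0\ell_t\|_4\le C\sqrt s .
\]
Theorem~\ref{thm:main} gives $\|f_k\|_2\le Ce^k\sqrt D$ for all $k$. Since $\int f_1^3\,d\gamma=0$ and $\|f_1\|_2\le\sqrt s$,
\[
\Big|\int f_1^3\omega\,d\gamma\Big|\le\|f_1\|_6^3\,\|\omega-1\|_2\le C\sqrt s\,\|f_1\|_2^3\le CsD .
\]
Let $r=f-f_1$. Hypercontractivity and \eqref{eq:chaos} give $\|r\|_4\le Cs$. Using both bounds on $\|f_k\|_2$, we also have
\[
\|r\|_4\le\sum_{k\ge2}3^{k/2}\big(Ce^k\sqrt D\big)^{2/3}\Big(\frac{2s^{k/2}}{\sqrt{k!}}\Big)^{1/3}\le C(sD)^{1/3}.
\]
By H\"older's inequality,
\[
\Big|\int(f^3-f_1^3)\,\omega\,d\gamma\Big|\le C\big(\|f_1\|_4^2\|r\|_4+\|r\|_4^3\big)\|\omega\|_4\le CsD .
\]
Adding the two contributions proves the theorem. \qed

\begin{thebibliography}{99}
\bibitem{BBE1} A. Balanov, T. Bendory and D. Edidin. The generalized method of moments is (almost) statistically efficient in low-SNR Gaussian latent-variable models. arXiv:2605.30095, 2026.
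\bibitem{BBE2} A. Balanov, T. Bendory and D. Edidin. Sample complexity of weak-signal latent-variable models. arXiv:2610.24770, 2026.
\bibitem{BNR} A. S. Bandeira, J. Niles-Weed and P. Rigollet. Optimal rates of estimation for multi-reference alignment. arXiv:1702.08546, 2017.
\bibitem{CL} T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 2011.
\bibitem{Carne} T. K. Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.} 109, 1985.
\bibitem{CN} H.-B. Chen and J. Niles-Weed. Asymptotics of smoothed Wasserstein distances. arXiv:2005.00738, 2020.
\bibitem{DWYZ} N. Doss, Y. Wu, P. Yang and H. H. Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51, 2023.
\bibitem{Eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.
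\bibitem{FLSWX} Z. Fan, R. R. Lederman, Y. Sun, T. Wang and S. Xu. Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM. \emph{Ann. Statist.} 52, 2024.
\bibitem{FSWW} Z. Fan, Y. Sun, T. Wang and Y. Wu. Likelihood landscape and maximum likelihood estimation for the discrete orbit recovery model. \emph{Comm. Pure Appl. Math.} 76, 2023.
\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{JPW} Z. Jia, Y. Polyanskiy and Y. Wu. Entropic characterization of optimal rates for learning Gaussian mixtures. \emph{Conference on Learning Theory}, 2023.
\bibitem{KB} A. Katsevich and A. S. Bandeira. Likelihood maximization and moment matching in low SNR Gaussian mixture models. \emph{Comm. Pure Appl. Math.} 76, 2023. Numbering refers to the arXiv version of June 2020.
\bibitem{KO} B. Klartag and O. Ordentlich. The strong data processing inequality under the heat flow. arXiv:2406.03427, 2024.
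\bibitem{LM} J. Lee and C. Ma. Dimension-free comparison inequalities between $f$-divergences for Gaussian location mixtures. arXiv:2610.25070, 2026.
\bibitem{NS} T. Nishiyama and I. Sason. On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications. \emph{Entropy} 22, 2020.
\bibitem{PW} Y. Polyanskiy and Y. Wu. Dissipation of information in channels with input constraints. \emph{IEEE Trans. Inform. Theory} 62, 2016.
\bibitem{WY} Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48, 2020.
\end{thebibliography}

\appendix
\section{Weighted Norms of Hermite Expansions}
Integrating the following inequality against $\rho_t(d\ta)$ gives \eqref{eq:K}.

\begin{lemma}\label{lem:weights}
Let $\|\ta\|^2\le s$, and let $g$ be a polynomial with $g_0=0$. Then
\[
\int g^2\,(2\cosh(\ta\cdot x)-1)\,d\gamma\le\sum_{k\ge1}e^{\psi(ks)+8s}\|g_k\|_2^2 .
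\]
\end{lemma}
\begin{proof}
For a unit vector $e$, expand $(e\cdot x)^j=(\partial_e+\partial_e^*)^j$ into $2^j$ words. Each word shifts the degree by a fixed amount, so it maps the components $g_k$ to mutually orthogonal functions. On degree $k$, its $i$th letter acts with norm at most $\sqrt{k+i}$. The triangle inequality therefore gives
\[
\|(e\cdot x)^jg\|_2^2\le4^j\sum_k(k+1)_j\|g_k\|_2^2 .
\]
Summing the Taylor series of $\cosh$, we obtain
\[
\int g^2\cosh(\ta\cdot x)\,d\gamma\le\sum_kv_k\|g_k\|_2^2,\qquad
v_k=\sum_{j\ge0}\frac{(4s)^j(k+1)_j}{(2j)!}=\E\cosh\big(2\sqrt{sG_k}\big).
\]
It remains to show that $2v_k-1\le e^{\psi(ks)+8s}$ for $k\ge1$.

Suppose first that $ks\le1/4$, so that $s\le1/4$ and $\psi(ks)=4ks$. Since $\cosh u\le e^{u^2/2}$,
\[
v_k\le\E e^{2sG_k}=(1-2s)^{-(k+1)}\le e^{(2s+4s^2)(k+1)} .
\]
Hence $2v_k-1\le v_k^2\le e^{4ks+8s}$.

Suppose next that $ks\ge1/4$, so that $\psi(ks)=2\sqrt{ks}$. The variable $U=2\sqrt{sG_k}$ has the law of $\sqrt{2s}$ times the norm of a standard Gaussian vector in $\R^{2k+2}$. Gaussian concentration for Lipschitz functions gives $\E e^U\le e^{\E U+s}$. Moreover,
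\[
\E U\le2\sqrt{s(k+1)}\le2\sqrt{ks}+\sqrt{s/k}\le2\sqrt{ks}+2s .
\]
Since $2\cosh u-1\le e^u$ for $u\ge0$, we conclude that $2v_k-1\le e^{2\sqrt{ks}+3s}$.
\end{proof}

\end{document}
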